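\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\renewcommand{\bar}{\overline}
\newcommand{\pos}[1]{\langle #1 \rangle}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\len}{len}

\makeatletter\@addtoreset{equation}{section}\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

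\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[Mazur's conjecture in characteristic~$p$]{Mazur's finite
generation conjecture for ordinary abelian varieties in
characteristic~$p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an ordinary abelian variety over a global function field~$K$
of characteristic~$p$.  The determinant of the $p$-adic Tate module
of~$A$ cuts out a $\ZZ_p$-extension $K_\infty/K$.  Over a number field
the same construction gives the cyclotomic $\ZZ_p$-extension, and for an
elliptic curve in characteristic~$p$ it gives the Igusa tower.  We prove
the analogue of Mazur's conjecture for this extension, provided that $A$
has no place of potentially totally multiplicative reduction.  Namely,
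$A(K_\infty)$ is finitely generated modulo torsion, and $L(A,\chi,1)
\neq 0$ for all but finitely many characters~$\chi$ of finite order of
$\Gal(K_\infty/K)$.  When there are such places, we bound the growth of
the rank by their split toric ranks.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

This paper concerns the growth of Mordell-Weil groups in ramified
$\ZZ_p$-extensions of function fields of characteristic~$p$.
Mazur~\cite{mazur72} conjectured that an abelian variety over a number
field, with good ordinary reduction above~$p$, has finite rank over the
cyclotomic $\ZZ_p$-extension.  For elliptic curves over~$\QQ$ this is a
theorem of Kato and Rohrlich~\cite{kato04,rohr84}.  By the Weil pairing,
the cyclotomic $\ZZ_p$-extension is the one cut out by the determinant
of the $p$-adic Tate module.  This description makes sense in
characteristic~$p$, and we study the question that it leads to.

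The following notation is fixed once and for all.  We let $p$ be any
prime; $X$ a smooth, projective, geometrically connected curve over a
finite field~$\FF_q$ of characteristic~$p$; $K$ its function field;
and~$G_K$ the absolute Galois group of~$K$.  For a place~$v$ we write
$K_v$ for the completion and $G_v \subset G_K$ for a decomposition
group.  We let $A/K$ be an \emph{ordinary} abelian variety of dimension
$g \geq 1$.  This means that
$$
        T = \varprojlim\, A[p^m](\bar{K})
$$
has rank~$g$ over~$\ZZ_p$; it is a condition on the generic fiber only.
The character $\det T$ determines a $\ZZ_p$-extension $K_\infty =
\bigcup K_n$, with $[K_n:K] = p^n$, which we call the \emph{determinant
tower} of~$A$.  For $g=1$ it is the $\ZZ_p$-part of the Igusa
tower~\cite{igusa68}, which Mazur and Wiles~\cite{mazwil83} studied as a
counterpart of the cyclotomic tower.

Call a place \emph{toric} if $A$ has potentially totally multiplicative
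reduction there, and put
\begin{equation} \label{eqn:tau}
        \tau = \sum_{v \text{ toric}} \rank_{\ZZ_p} T^{G_v}.
\end{equation}
For an elliptic curve, $\tau$ is the number of places of split
multiplicative reduction.  Let $s_n$ be the corank of the
$p^\infty$-Selmer group of $A/K_n$.  Our main result,
Theorem~\ref{thm:main}, is that
$$
        s_n - s_{n-1} \leq \tau\,(p^n - p^{n-1})
        \quad \text{for all large~$n$.}
$$
In Section~\ref{sec:fg} we deduce that if $\tau = 0$, then $A(K_\infty)$
is finitely generated modulo torsion, and $L(A,\chi,1) \neq 0$ for all
but finitely many characters~$\chi$ of finite order of the tower.  For
$g \geq 2$ the absence of toric places is the typical case.  It asks
only that $X$ avoid the zero-dimensional cusp of the minimal
compactification of the moduli space, a point of codimension $g(g+1)/2$.

For the constant $\ZZ_p$-extension, finiteness of the rank follows from
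the Lang-N\'eron theorem.  Ramified towers behave differently.  The
genus of~$K_n$ grows at least like~$p^{2n}$~\cite{goldkis88}, and so
does the bound for the rank that comes from the degree of the
$L$-function.  Heegner points show that the rank can be unbounded in
abelian towers ramified at finitely many places (see~\cite{breuer04}
and~{\S}6.4 of~\cite{unram26}).  An Iwasawa theory for ramified towers
has been developed in~\cite{banlon09,LLTT16,tan10,tan14}, and its
control theorems assume good ordinary or split multiplicative reduction
at the ramified places.  The determinant tower is ramified precisely
where the reduction is \emph{not} ordinary
(Proposition~\ref{prop:places}).  In that situation the dual Selmer
group need not even be finitely generated over the Iwasawa
algebra~\cite{tan14}.  Ulmer~\cite{ulmer90} expressed the $L$-function
of the universal elliptic curve over an Igusa curve in terms of modular
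forms; no such description is available for general $A$ and~$K$.

We therefore do not pass to the limit in the Selmer groups.  We fix~$m$
and split the $p^m$-descent over~$K_n$ into its Frobenius and
Verschiebung parts, cf.~\cite{ulmer91,voloch90}.  Let $\sigma$ generate
$\Gal(K_n/K_{n-1})$.  In Section~\ref{sec:local} we show that, at a
ramified place and for large~$n$, every point $\sigma P - P$ is so close
to the origin that it is divisible by the $m$-th power of the
Verschiebung.  This use of deep ramification is in the spirit of Coates
and Greenberg~\cite{coagre96}.  After it, both parts of the descent are
governed by a finitely generated Iwasawa module of the kind considered
in~\cite{crew87,mazwil83}.  In Section~\ref{sec:rank} we bound the rank
of that module by the familiar device of specializing at a character of
infinite order.  The twist of~$T$ by $(\det T)^{-1}$ is
$H^{g-1}(A_{\bar{K}},\ZZ_p)$, and so the Riemann hypothesis can be
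applied.

Two cases are not settled here.  If $\tau > 0$, for instance for an
elliptic curve with a split multiplicative place, we obtain only $\rank
A(K_n) \leq \tau p^n + O(1)$.  We also prove nothing when the generic
fiber is not ordinary.  Explicit examples are given in
Section~\ref{sec:exmp}.

\section{Ordinary abelian varieties over global function fields}
\label{sec:AV}

Cohomology of group schemes is taken in the fppf topology; for \'etale
group schemes it agrees with \'etale cohomology.  For a finite abelian
$p$-group~$M$ we write $\len M = \log_p |M|$.

Multiplication by~$p^m$ on~$A$ is the composite of the Frobenius
$F^m\colon A \to A^{(p^m)}$ and the Verschiebung $V^m\colon A^{(p^m)}
\to A$.  Since $A$ is ordinary, $V^m$ is \'etale.  With $C_m = \ker F^m$
and $D_m = \ker V^m$, we have the connected-\'etale sequence
\begin{equation} \label{eqn:CD}
        0 \to C_m \to A[p^m] \to D_m \to 0.
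\end{equation}
The Galois module of~$D_m$ is~$T/p^mT$.  Let $T'$ and~$D_m'$ be the
corresponding objects for the dual abelian variety~$A'$.  Then $C_m$ is
the Cartier dual of~$D_m'$, and $T' \otimes \QQ_p \cong T \otimes
\QQ_p$, because $A'$ is isogenous to~$A$.  The sequence~(\ref{eqn:CD})
and the duality extend over any open subset of~$X$ on which $A$ has good
ordinary reduction.

For a field~$L \supset K$, let
$$
        \pi\colon H^1(L,A[p^m]) \to H^1(L,D_m)
$$
be the map induced by~(\ref{eqn:CD}).  Composing the Kummer map
with~$\pi$ gives the coboundary $\partial_m\colon A(L) \to H^1(L,D_m)$
of the isogeny~$V^m$.  Its kernel is $V^m A^{(p^m)}(L)$.

For $L/K$ finite, the Selmer group $\Sel_m(L) \subset H^1(L,A[p^m])$
consists of the classes which are Kummer images at every place.  It is
finite~\cite{milne70}, and it surjects onto the $p^m$-torsion of
$\Sel(L) = \varinjlim\, \Sel_m(L)$.  The corank of $\Sel(L)$ is the sum
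of $\rank A(L)$ and the corank of the $p$-part of the Tate-Shafarevich
group.  Suppose $A_L$ extends to an abelian scheme~$\sA$ over an open
subset~$U_L$ of the curve of~$L$.  Then $H^1(U_L,\sA[p^m])$ is the
subgroup of $H^1(L,A[p^m])$ of classes which are integral at all places
of~$U_L$ (see~\cite{ces16}), and so
\begin{equation} \label{eqn:flat}
        \Sel_m(L) \subset H^1(U_L,\sA[p^m]).
\end{equation}

\section{The determinant tower} \label{sec:tower}

Let $\delta\colon G_K \to \ZZ_p^\times$ be the determinant of~$T$, and
let $\pos{\delta}$ be its projection to $1 + 2p\ZZ_p$.  Thus
$\delta/\pos{\delta}$ has finite order.  We define $K_\infty$ to be the
fixed field of the kernel of~$\pos{\delta}$, and we put $\Gamma =
\Gal(K_\infty/K)$.

Given a place~$v$, choose a finite Galois extension $L/K_v$ over which
$A$ is semistable.  The identity component of the special fiber of the
N\'eron model over~$L$ is an extension of an abelian variety~$B_0$ by a
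torus.  The place~$v$ is toric if $B_0 = 0$.  We call it \emph{ordinary}
if $B_0$ is non-zero and ordinary, and \emph{non-ordinary} in the
remaining case.  This does not depend on~$L$.  At all but finitely many
places $A$ has good ordinary reduction.

\begin{prop} \label{prop:places}
The group $\Gamma$ is isomorphic to~$\ZZ_p$, and the following
statements hold.
\begin{enumerate}
\item[(a)] A toric place splits completely in~$K_\infty$.
\item[(b)] An ordinary place is unramified in~$K_\infty$, and its
decomposition group is open in~$\Gamma$.
\item[(c)] A non-ordinary place has open inertia group in~$\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
A closed subgroup of $1 + 2p\ZZ_p$ is either trivial or open.  So we
need only decide whether $\delta$ has finite image on the decomposition
and inertia groups, and this can be done over~$L$.  The first assertion
will follow from~(b).

By Raynaud's uniformization (see Chapters~II and~III of~\cite{faltchai}),
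there are an abelian scheme $B/\OO_L$ with special fiber~$B_0$, a
lattice~$Y$ on which $G_L$ acts through a finite group, and an exact
sequence
$$
        0 \to T_B \to T \to Y \otimes \ZZ_p \to 0,
$$
where $T_B = \varprojlim\, B[p^m](\bar{L})$.  If $b = \dim B_0$, then
$Y$ has rank $g-b$, so $T_B$ has rank~$b$.  Moreover $\delta = \det T_B$
on an open subgroup of~$G_L$.  This proves~(a).

If $B_0$ is ordinary, then $T_B$ is unramified, and the eigenvalues of
Frobenius on it are the $b$ unit roots of~$B_0$.  Their product has
complex absolute value greater than~$1$ when $b>0$, which proves~(b).

For~(c), suppose that $\det T_B$ has finite order on inertia.  After
extending scalars we may assume that $\OO_L = \bar{\FF}_q[\![z]\!]$ and
that $\det T_B$ is trivial.  Let $\sM$ be the contravariant Dieudonn\'e
crystal of~$B[p^\infty]$.  The \'etale quotient of the generic fiber of
$B[p^\infty]$ gives a unit-root subcrystal of~$\sM_L$ of rank~$b$.  It
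corresponds to the dual of~$T_B$ under the equivalence of~{\S}4.1
of~\cite{katz73}, so its determinant is trivial.  We thus have a
non-zero map from the trivial $F$-crystal to $\ext{b}\sM_L$.  By
de~Jong's theorem (Theorem~1.1 of~\cite{dejong98}), restriction of
non-degenerate $F$-crystals from $\OO_L$ to~$L$ is fully faithful.
Hence this map extends over~$\OO_L$.

Evaluate on $W(\bar{\FF}_q)[\![z]\!]$, with the Frobenius lift $z
\mapsto z^p$.  We obtain a non-zero vector~$x$ of $\ext{b}\sM$ with $Fx
= x$.  If $x$ were divisible by~$z$, it would be divisible by $z^{p^i}$
for every~$i$.  So $x$ is non-zero modulo~$z$, and $F$ has a non-zero
fixed vector in the $b$-th exterior power of the Dieudonn\'e module
of~$B_0$.  That module therefore has slope~$0$ with multiplicity~$b$,
and $B_0$ is ordinary.
\end{proof}

For the rest of the paper $S$ is a finite set of places which contains
at least one ordinary place and outside of which $A$ has good ordinary
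reduction.  We put $U = X \setminus S$ and let $\sA/U$ be the abelian
scheme extending~$A$.  The normalization $U_n$ of~$U$ in~$K_n$ is
\'etale over~$U$.  We fix a generator~$\gamma$ of~$\Gamma$, and for $n
\geq 1$ we set
$$
        \Gamma_n = \Gal(K_n/K), \qquad
        \sigma_n = \gamma^{p^{n-1}}, \qquad
        e_n = p^n - p^{n-1}.
$$
Thus $\sigma_n$ generates $\Gal(K_n/K_{n-1})$.

\section{Local division by the Verschiebung} \label{sec:local}

In this section we prove the following proposition.  It is essential
that the constant~$c$ does not depend on~$m$.

\begin{prop} \label{prop:local}
There is an integer $c \geq 1$ with the following property.  For each $m
\geq 1$ and all~$n$ large enough in terms of~$m$, and for every $\xi \in
\Sel_m(K_n)$, the class
$$
        c\,(\sigma_n - 1)\,\pi(\xi) \in H^1(K_n,D_m)
$$
is trivial at all places of~$K_n$ above~$S$.
\end{prop}

Fix $v \in S$ and a place of~$K_\infty$ above it, and let $L_n$ be the
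corresponding completion of~$K_n$.  If $v$ is not toric, then
by~(\ref{prop:places}) the element~$\sigma_n$ lies in the decomposition
group for large~$n$, and so acts on~$L_n$.

\begin{lem} \label{lem:breaks}
Let $v$ be non-ordinary, and let $\fa_n \subset \OO_{L_n}$ be the ideal
generated by all $\sigma_n x - x$ with $x \in \OO_{L_n}$.  Then
$\ord(\fa_n) \to \infty$, where $\ord$ is a fixed valuation
on~$\bar{K}_v$ extending~$v$.
\end{lem}

\begin{proof}
Choose $j$ so that $\bigcup L_n$ is a totally ramified $\ZZ_p$-extension
of~$L_j$, and normalize $\ord$ on~$L_j$.  Let $u_i \geq 1$ be the
largest upper ramification break of $L_{j+i}/L_j$.  By local class field
theory (Chapter~XV of~\cite{serre:LF}), $u_i$ is the largest integer~$u$
such that the group $\mathcal{U}^{u}$ of units of level~$u$ in~$L_j$
acts non-trivially on~$L_{j+i}$.  If a unit acts non-trivially
on~$L_{j+i}$, then its $p$-th power acts non-trivially on~$L_{j+i+1}$.
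In characteristic~$p$ we have $(\mathcal{U}^{u})^p \subset
\mathcal{U}^{pu}$, and so $u_{i+1} \geq p u_i$.

For $i \geq 2$, the largest lower break of $L_{j+i}/L_j$ is therefore at
least
$$
        p^{i-1}(u_i - u_{i-1}) \geq (p-1)\,p^{2i-3}.
$$
The last non-trivial ramification group contains~$\sigma_{j+i}$, and the
ramification index is~$p^i$.  Hence $\ord(\fa_{j+i}) \geq
(p-1)\,p^{i-3}$.
\end{proof}

\begin{lem} \label{lem:ram}
Let $v$ be non-ordinary and $m \geq 1$.  Then for all large~$n$,
$$
        (\sigma_n - 1) A(L_n) \subset V^m A^{(p^m)}(L_n).
$$
\end{lem}

\begin{proof}
Let $\sX$ be the closure of~$A$ in a projective space over~$\OO_{K_v}$,
and let $\sZ \subset \sX^3$ be the closure of the graph of $(P,Q)
\mapsto P-Q$.  Let $\sI \subset \OO_{\sZ}$ be the ideal of the locus
where the first two coordinates agree, and let $\sJ$ be the ideal of the
locus where the third is the origin~$O$.  These ideals coincide on the
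generic fiber.  So there is a non-zero $a \in \OO_{K_v}$ with $a\sJ
\subset \sI$.

For $P \in A(L_n)$, the triple $(\sigma_n P, P, \sigma_n P - P)$ is an
$\OO_{L_n}$-point of~$\sZ$, and its first two coordinates agree
modulo~$\fa_n$.  Hence
$$
        \sigma_n P - P \equiv O \pmod{a^{-1}\fa_n}.
$$
By~(\ref{lem:breaks}), $\sigma_n P - P$ tends to~$O$ as $n \to \infty$,
uniformly in~$P$.

Since $V^m$ is \'etale, it has a local inverse at the origin.  This is
given by power series with coefficients in~$K_v$ which converge on a
polydisc of positive radius, and so it takes $L_n$-points to
$L_n$-points.  For large~$n$ that polydisc contains
$(\sigma_n-1)A(L_n)$.
\end{proof}

\begin{lem} \label{lem:unram}
Let $v$ be toric or ordinary.  There is an integer $c_v \geq 1$ such
that the following statements hold for every $m \geq 1$.
\begin{enumerate}
\item[(a)] If $v$ is toric, then $c_v\, \partial_m A(L_n) = 0$ for
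all~$n$.
\item[(b)] If $v$ is ordinary, then $c_v(\sigma_n - 1)\, \partial_m
A(L_n) = 0$ for all large~$n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L/K_v$ be a Galois extension of degree~$d$ over which $A$ is
semistable.  Let $\sG/\OO_L$ be the identity component of the N\'eron
model, $G$ its special fiber, and $c_0$ the order of the geometric
component group.  We take $c_v = c_0 d$.

The field $LL_n$ is unramified over~$L$; let $k_n$ be its residue field.
N\'eron models commute with unramified extensions, so $c_0 A(L_n)
\subset \sG(\OO_{LL_n})$.  Both fibers of~$\sG$ are ordinary
semi-abelian varieties, and hence $V^m\colon \sG^{(p^m)} \to \sG$ is
\'etale and surjective.  By Hensel's lemma, a point of~$\sG(\OO_{LL_n})$
is divisible by~$V^m$ as soon as its reduction is trivial in
$$
        Q_n = G(k_n)/V^m G^{(p^m)}(k_n).
$$
Also, the kernel of $H^1(L_n,D_m) \to H^1(LL_n,D_m)$ is killed by~$d$.

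If $G$ is a torus, then $V^m\colon G^{(p^m)} \to G$ is an isomorphism,
so $Q_n = 0$.  This proves~(a).  In general $Q_n$ embeds in
$H^1(k_n,\ker V^m)$, and so has order at most~$p^{gm}$.  If $v$ is
ordinary, then $\Gal(LL_n/L)$ is a cyclic $p$-group whose order tends to
infinity.  For large~$n$ its subgroup of order~$p$ must therefore act
trivially on~$Q_n$.  This subgroup contains a lift of~$\sigma_n$,
and~(b) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $c$ be the product of the integers~$c_v$ over the toric and ordinary
places in~$S$.  At each place of~$K_n$, the class $\pi(\xi)$ is the
image under~$\partial_m$ of a local point, and so is $\sigma_n\pi(\xi)$.
Above a toric place we apply~(\ref{lem:unram}a).  The other places
of~$S$ have only finitely many extensions to~$K_\infty$, all of them
fixed by~$\sigma_n$ for large~$n$.  There we apply~(\ref{lem:ram})
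or~(\ref{lem:unram}b).
\end{proof}

\section{An Iwasawa module} \label{sec:module}

Let $\Lambda = \ZZ_p[\![\Gamma]\!]$, and put
$$
        \Phi_n = 1 + \sigma_n + \cdots + \sigma_n^{p-1} \in \Lambda,
        \qquad R_n = \Lambda/\Phi_n\Lambda.
$$
Then $R_n \cong \ZZ_p[\zeta_{p^n}]$ is a discrete valuation ring of
rank~$e_n$ over~$\ZZ_p$, in which $\sigma_n - 1$ divides~$p$.  A bar
over an $\FF_q$-scheme denotes base change to~$\bar{\FF}_q$, and
$\varphi$ denotes the Frobenius of~$\FF_q$ acting on its cohomology.

For a finite $\Lambda$-module~$M$, we regard $T \otimes_{\ZZ_p} M$ as a
locally constant sheaf on~$U$, with $\pi_1(U)$ acting on~$M$
through~$\Gamma$.  We define
$$
        H = \varprojlim_I\, H^1_c(\bar{U}, T \otimes \Lambda/I),
        \qquad Z = H/(1-\varphi)H,
$$
where $I$ runs through the open ideals of~$\Lambda$.  We define $H'$
and~$Z'$ in the same way from~$T'$.

\begin{lem} \label{lem:free}
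The $\Lambda$-module~$H$ is free of finite rank.  For every finite
$\Lambda$-module~$M$, the group $H^i_c(\bar{U},T \otimes M)$ is $H
\otimes_\Lambda M$ for $i=1$ and is zero for $i \neq 1$.
\end{lem}

\begin{proof}
The groups in question are finite, since they are the cohomology of a
constructible sheaf on the proper curve~$\bar{X}$.  They vanish for
$i=0$ because $S$ is not empty, and for $i \geq 2$ because $\bar{X}$ has
$p$-cohomological dimension at most~$1$ (Expos\'es~X and~XIV
of~\cite{SGA4}).  Thus $M \mapsto H^1_c(\bar{U},T \otimes M)$ is exact.
On $\Lambda/I$-modules it is therefore the tensor product with
$H^1_c(\bar{U},T \otimes \Lambda/I)$, and this module is flat, hence
free.  We conclude by passing to the limit over~$I$.
\end{proof}

\begin{lem} \label{lem:lengths}
For all $m$, $n \geq 1$, the groups $H^1_c(U_n,D_m)$ and $H^1(U_n,C_m)$
are finite, and
\begin{align*}
        \len\, H^1_c(U_n,D_m)[\Phi_n] &= \len\, Z/(p^m,\Phi_n)Z, \\
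        \len\, H^1(U_n,C_m)[\Phi_n] &= \len\, Z'/(p^m,\Phi_n)Z'.
\end{align*}
\end{lem}

\begin{proof}
Put $\Omega = (\ZZ/p^m)[\Gamma_n]$.  The image of~$\Phi_n$ in~$\Omega$
is invariant under inversion on~$\Gamma_n$, so we need not distinguish
an action of~$\Gamma_n$ from its inverse.  By Shapiro's lemma
and~(\ref{lem:free}), the cohomology with compact support of~$D_m$
on~$\bar{U}_n$ is $H \otimes_\Lambda \Omega$, placed in degree~$1$.
Hence $H^1_c(U_n,D_m)$ and $H^2_c(U_n,D_m)$ are the kernel and the
cokernel of $1 - \varphi$ on $H \otimes_\Lambda \Omega$.

Multiplication by $\sigma_n - 1$ identifies $\Omega/\Phi_n\Omega$ with
$\Omega[\Phi_n]$.  So $H^1_c(U_n,D_m)[\Phi_n]$ is isomorphic to the
kernel of $1 - \varphi$ on the finite group $H/(p^m,\Phi_n)H$.  This
kernel has the same order as the cokernel, which gives the first
formula.

For the second we use Artin-Mazur-Milne duality (Theorem~III.8.2
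of~\cite{milne:ADT}; see also~\cite{demhar19}).  For a finite flat
commutative group scheme~$N$ on~$U_n$ with Cartier dual~$N^*$, it gives
a functorial perfect pairing
$$
        H^{3-i}_c(U_n,N) \times H^i(U_n,N^*) \to \QQ/\ZZ.
$$
Take $N = D_m'$ and $i=1$.  Then $H^1(U_n,C_m)$ is dual to the finite
group $Z' \otimes_\Lambda \Omega$, and its $\Phi_n$-torsion is dual to
$Z'/(p^m,\Phi_n)Z'$.
\end{proof}

\begin{lem} \label{lem:size}
Let $M$ be a finitely generated $\Lambda$-module of rank~$r$.  There are
constants $C$ and~$n_0$ such that, for all $m \geq 1$ and $n \geq n_0$,
$$
        \len\, M/(p^m,\Phi_n)M \leq (rm + C)\,e_n.
$$
\end{lem}

\begin{proof}
Choose a free submodule of rank~$r$.  It contributes at most~$rme_n$.
The quotient of~$M$ by it is a quotient of $(\Lambda/f\Lambda)^k$ for
some~$k$ and some $f \neq 0$.  By Weierstrass preparation, $\len
R_n/fR_n = \mu e_n + \lambda$ for large~$n$, where $\mu$ and~$\lambda$
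are the Iwasawa invariants of~$f$.  We may take $C = k(\mu+1)$.
\end{proof}

\section{The rank of the Iwasawa module} \label{sec:rank}

The next theorem is the global input to our argument, and it depends on
the tower being cut out by~$\det T$.

\begin{thm} \label{thm:rank}
The $\Lambda$-modules $Z$ and~$Z'$ have rank at most~$\tau$.
\end{thm}

Let $\chi$ be a character of~$\Gamma$ of finite order, with values in
the ring of integers~$\OO$ of a finite extension~$E$ of~$\QQ_p$.  We put
$$
        \kappa = \pos{\delta}^{-1}\chi, \qquad
        N = T \otimes \OO(\kappa).
$$
Cohomology with coefficients in~$N$ means the inverse limit of the
cohomology of the sheaves~$N/p^mN$.

\begin{lem} \label{lem:weights}
If $\xi \in H^1_c(\bar{U},N)$ is fixed by~$\varphi$, then its image in
$H^1(\bar{U},N)$ is torsion.
\end{lem}

\begin{proof}
Let $K'/K$ be a finite extension on which $\chi$ and
$\delta/\pos{\delta}$ are trivial, and let $U' \subset X'$ be the
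normalizations of $U \subset X$ in~$K'$.  The fundamental group of a
component of~$\bar{U}'$ has open image in~$\pi_1(\bar{U})$, so the
kernel of $H^1(\bar{U},N) \to H^1(\bar{U}',N)$ is torsion.  It is thus
enough to prove the statement over~$U'$.

By K\"unnemann~\cite{kunn98}, after enlarging~$K'$ the abelian scheme
$f\colon \sA_{U'} \to U'$ extends to a regular scheme~$\sX$ which is
flat and projective over~$X'$.  In particular $\sX$ is a smooth
projective variety over~$\FF_q$, and it contains~$\sA_{U'}$ as an open
subset.

Let $W$ be the $\ZZ_p$-dual of~$T$.  The $\ZZ/p^m$-cohomology of an
ordinary abelian variety over an algebraically closed field is the
exterior algebra on its~$H^1$.  By proper base change,
$$
        R^b f_* (\ZZ/p^m) = \ext{b} W / p^m.
$$
Now $T \otimes \delta^{-1} \cong \ext{g-1} W$.  Hence on~$U'$ we have $N
\cong \ext{g-1} W \otimes \OO$, and we may replace $N$ by~$\ext{g-1} W$.

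Consider the Leray spectral sequences of~$f$ over~$\bar{\FF}_q$ with
coefficients~$\ZZ/p^m$, with and without compact supports.  In the
first, only $H^1_c$ of the base is non-zero, as in~(\ref{lem:free}).  In
the second, only $H^0$ and~$H^1$ of the base are non-zero, since $U'$ is
an affine curve.  Passing to the limit over~$m$, we obtain a
$\varphi$-equivariant commutative diagram
$$
\begin{array}{ccc}
H^1_c(\bar{U}',\ext{g-1}W) & \stackrel{\sim}{\longrightarrow} &
        H^g_c(\bar{\sA}_{U'},\ZZ_p) \\[3pt]
\big\downarrow & & \big\downarrow \\[3pt]
H^1(\bar{U}',\ext{g-1}W) & \hookrightarrow &
        H^g(\bar{\sA}_{U'},\ZZ_p).
\end{array}
$$
The right vertical map factors through $H^g(\bar{\sX},\ZZ_p)$.  This is
a finitely generated $\ZZ_p$-module, and the eigenvalues of the
geometric Frobenius on it occur among those on the crystalline
cohomology of~$\sX$ in degree~$g$ (see~{\S}II.5 of~\cite{illusie79}).
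By~\cite{deligne80,katzmess74} they have complex absolute value $q^{g/2}
\neq 1$.  Hence the image of~$\xi$ in $H^g(\bar{\sX},\ZZ_p)$ is torsion,
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The dual variety~$A'$ has the same tower and the same invariant~$\tau$
as~$A$, so it suffices to treat~$Z$.

Only finitely many characters of~$G_v$ occur as subrepresentations of $T
\otimes \bar{\QQ}_p$.  If $v$ is not toric, its decomposition group is
open in~$\Gamma$, and so $N^{G_v} = 0$ for all but finitely many~$\chi$.
Fix~$\chi$ so that this holds for every $v \in S$ which is not toric.
Since there is at least one such place, we also have $N^{G_K} = 0$.  If
$v$ is toric, then $\kappa$ is trivial on~$G_v$
by~(\ref{prop:places}a).  Therefore
\begin{equation} \label{eqn:sumtau}
        \sum_{v \in S} \rank_{\OO} N^{G_v} = \tau.
\end{equation}

By~(\ref{lem:free}) we have $H \otimes_{\Lambda,\kappa} \OO =
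H^1_c(\bar{U},N)$.  The rank of a square matrix can only drop under
specialization, and so
$$
        \rank_\Lambda Z \leq \dim_E\, (H^1_c(\bar{U},N) \otimes
                E)^{\varphi=1}.
$$
Let $I_x$ be the inertia group at a point $x$ of $\bar{X} \setminus
\bar{U}$.  There is an exact sequence
$$
        0 \to H^0(\bar{U},N) \to \bigoplus_x N^{I_x} \to
        H^1_c(\bar{U},N) \to H^1(\bar{U},N).
$$
Indeed, it is exact for each~$N/p^mN$, where the first three terms are
finite, and so it remains exact in the limit.  We tensor it with~$E$.
By~(\ref{lem:weights}), the fixed vectors of~$\varphi$ in the third term
lie in the image of the second.  On the first term $1 - \varphi$ is
invertible, because $N^{G_K} = 0$.  So these fixed vectors lift to fixed
vectors of the second term, that is, to $\bigoplus_{v \in S} N^{G_v}
\otimes E$.  The theorem follows from~(\ref{eqn:sumtau}).
\end{proof}

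\section{Growth of Selmer groups} \label{sec:growth}

Recall that $s_n$ is the corank of~$\Sel(K_n)$ and that $\tau$ is
defined in~(\ref{eqn:tau}).

\begin{thm} \label{thm:main}
Let $A$ be an ordinary abelian variety over a global function field~$K$
of characteristic~$p$, and let $K_\infty = \bigcup K_n$ be its
determinant tower.  Then for all large~$n$,
$$
        s_n - s_{n-1} \leq \tau\,(p^n - p^{n-1}).
$$
\end{thm}

\begin{proof}
We write $\sigma = \sigma_n$ and $\Phi = \Phi_n$, and we note that
$(\sigma-1)\Phi = 0$ in~$\ZZ[\Gamma_n]$.  The restriction map
$\Sel(K_{n-1}) \to \Sel(K_n)^{\sigma}$ has kernel and cokernel killed
by~$p$.  Let $\sD$ be the image under $\sigma-1$ of the maximal
divisible subgroup of $\Sel(K_n)$.  It is a divisible $R_n$-module of
$\ZZ_p$-corank $s_n - s_{n-1}$.  Thus there is an integer $\rho_n \geq
0$ with
$$
        s_n - s_{n-1} = \rho_n e_n, \qquad
        \sD[p^m] \cong (R_n/p^mR_n)^{\rho_n} \quad \text{for all $m$.}
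$$
We must show that $\rho_n \leq \tau$ for large~$n$.

Let $c$ be as in~(\ref{prop:local}), and put $a = \ord_p(c) + 2$.
By~(\ref{lem:lengths}), (\ref{lem:size}) and~(\ref{thm:rank}), there is
a constant~$C \geq 0$, independent of~$m$, such that for large~$n$
\begin{equation} \label{eqn:both}
\begin{split}
        \len\, H^1_c(U_n,D_m)[\Phi] &\leq (\tau m + C)\,e_n, \\
        \len\, H^1(U_n,C_m)[\Phi] &\leq (\tau m + C)\,e_n.
\end{split}
\end{equation}
We now fix an integer
\begin{equation} \label{eqn:m}
        m > a(\tau+1) + 2C + 1.
\end{equation}
We then take $n$ so large that $e_n \geq gm$ and that~(\ref{eqn:both})
and the conclusion of~(\ref{prop:local}) hold.  We will estimate in two
ways the order of
$$
        M = c\,(\sigma-1)^2 \Sel_m(K_n).
$$
This group is killed by~$\Phi$, and by~(\ref{eqn:flat}) it lies in
$H^1(U_n,\sA[p^m])$.

The image of~$M$ in $\Sel(K_n)$ contains $c(\sigma-1)^2\sD[p^m]$.  Since
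$c(\sigma-1)^2$ divides~$p^a$ in~$R_n$, we have
\begin{equation} \label{eqn:lower}
        \len M \geq (m-a)\,\rho_n e_n.
\end{equation}

For an upper bound we use the exact sequence
$$
        H^1(U_n,C_m) \to H^1(U_n,\sA[p^m])
        \stackrel{\pi}{\longrightarrow} H^1(U_n,D_m).
$$
For a finite $\Gamma_n$-module~$Q$, the groups $Q[\Phi]$ and $Q/\Phi Q$
have the same order.  So this order does not increase when $Q$ is
replaced by a quotient.  As $\ker \pi$ is a quotient of $H^1(U_n,C_m)$,
we find from~(\ref{eqn:both}) that
\begin{equation} \label{eqn:ker}
        \len\,(M \cap \ker \pi) \leq \len\,(\ker \pi)[\Phi]
        \leq (\tau m + C)\,e_n.
\end{equation}

It remains to bound~$\pi(M)$.  With $w$ running through the places
of~$K_n$ above~$S$, we have the exact sequence
\begin{multline*}
        H^0(U_n,D_m) \to \bigoplus_w H^0(K_{n,w},D_m) \to
        H^1_c(U_n,D_m) \\
        \stackrel{\iota}{\longrightarrow} H^1(U_n,D_m) \to
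        \bigoplus_w H^1(K_{n,w},D_m).
\end{multline*}
By~(\ref{prop:local}), the group $c(\sigma-1)\pi(\Sel_m(K_n))$ lies in
the image of~$\iota$.  Applying $\sigma-1$ once more, we obtain
$$
        \pi(M) \subset \iota\bigl(H^1_c(U_n,D_m)[\Phi]\bigr).
$$
The toric places split completely in~$K_n$, and each $T^{G_v}$ is a
direct summand of~$T$ as a $\ZZ_p$-module.  So the second term of the
sequence contains a free $(\ZZ/p^m)[\Gamma_n]$-module of rank~$\tau$,
whose $\Phi$-torsion has length~$\tau m e_n$.  The first term has length
at most~$gm$.  Hence $(\ker \iota)[\Phi]$ has length at least $\tau m
e_n - gm$.  By~(\ref{eqn:both}),
\begin{equation} \label{eqn:im}
        \len \pi(M) \leq C e_n + gm \leq (C+1)\,e_n.
\end{equation}

Combining~(\ref{eqn:lower}), (\ref{eqn:ker}) and~(\ref{eqn:im}), we have
$$
        (m-a)\,\rho_n \leq \tau m + 2C + 1.
$$
If $\rho_n \geq \tau+1$, this contradicts~(\ref{eqn:m}).
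\end{proof}

\section{Finite generation and non-vanishing} \label{sec:fg}

For a complex Artin representation~$\eta$ of~$G_K$, let $L(A,\eta,s)$ be
the twisted Hasse-Weil $L$-function.  It is a rational function
of~$q^{-s}$, and it has no pole at the central point
$s=1$~\cite{deligne80}.  In this section, characters of~$\Gamma$ are
complex and of finite order.

\begin{thm} \label{thm:fg}
Let $A/K$ be an ordinary abelian variety with $\tau = 0$, and let
$K_\infty$ be its determinant tower.  Then
\begin{enumerate}
\item[(a)] $A(K_\infty)$ is finitely generated modulo torsion;
\item[(b)] $L(A,\chi,1) \neq 0$ for all but finitely many
characters~$\chi$ of~$\Gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
By~(\ref{thm:main}) the sequence~$s_n$ is eventually constant.  So the
ranks of the groups~$A(K_n)$ are bounded, and there is an~$n$ with
$A(K_\infty) \otimes \QQ = A(K_n) \otimes \QQ$.  Put $\Delta =
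\Gal(K_\infty/K_n)$, and let $\Theta$ be the torsion subgroup
of~$A(K_\infty)$.  Then $\Delta$ acts trivially on $A(K_\infty)/\Theta$,
and we have an exact sequence
$$
        A(K_n) \to A(K_\infty)/\Theta \to H^1(\Delta,\Theta)
        = H^1(\Delta,\Theta[p^\infty]).
$$
The group $\Theta[p^\infty]$ is cofinitely generated over~$\ZZ_p$, and
its group of $\Delta$-invariants, $A(K_n)[p^\infty]$, is finite.  Since
$\Delta \cong \ZZ_p$, it follows that $H^1(\Delta,\Theta[p^\infty])$ is
finite.  This proves~(a).

For~(b), let $B_n$ be the quotient of the Weil restriction
$\Res_{K_n/K} A$ by $\Res_{K_{n-1}/K} A$.  Then $\Res_{K_n/K} A$ is
isogenous to $B_n \times \Res_{K_{n-1}/K} A$.  Hence the
$p^\infty$-Selmer group of $B_n/K$ has corank $s_n - s_{n-1}$, and
$$
        L(B_n,s) = \prod_{\chi \text{ of order } p^n} L(A,\chi,s).
$$
For large~$n$, both $B_n(K)$ and the $p$-part of the Tate-Shafarevich
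group of~$B_n$ are therefore finite.  Kato and Trihan~\cite{kattri03}
proved that an abelian variety over~$K$ satisfies the conjecture of
Birch and Swinnerton-Dyer as soon as one primary part of its
Tate-Shafarevich group is finite, the $p$-part being allowed.  Thus
$L(B_n,1) \neq 0$.
\end{proof}

The absence of toric places is preserved by finite extensions, and so we
obtain the following.

\begin{cor} \label{cor:artin}
Let $A/K$ be an ordinary abelian variety with no toric place.  For every
finite separable extension $K'/K$, the group $A(K'K_\infty)$ is finitely
generated modulo torsion.  For every Artin representation~$\eta$
of~$G_K$, we have $L(A,\eta \otimes \chi,1) \neq 0$ for all but finitely
many characters~$\chi$ of~$\Gamma$.
\end{cor}

\begin{proof}
The determinant tower of $A/K'$ is~$K'K_\infty$, so the first statement
follows from~(\ref{thm:fg}a).  If $K'/K$ is Galois, then
$$
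        L(A/K',\chi|_{G_{K'}},s) = \prod_\eta L(A,\eta \otimes
        \chi,s)^{\dim \eta},
$$
where $\eta$ runs through the irreducible representations of
$\Gal(K'/K)$.  The map $\chi \mapsto \chi|_{G_{K'}}$ has finite fibers,
and we apply~(\ref{thm:fg}b) over~$K'$.
\end{proof}

For the abelian surfaces parametrized by Shimura curves no hypothesis on
the reduction is needed, and we reach the entire $p$-power division
field.

\begin{cor} \label{cor:QM}
Let $A/K$ be any abelian surface whose geometric endomorphism algebra
contains, as a unital subalgebra, a quaternion division algebra~$Q$
over~$\QQ$.  Then $A$ has finite rank over the field generated by
$A[p^\infty](\bar{K})$.
\end{cor}

\begin{proof}
We may assume that the action of~$Q$ is defined over~$K$.  The space $T
\otimes \QQ_p$ is a module over $Q \otimes \QQ_p$ of dimension at
most~$2$.  If it is zero, there is nothing to prove.  Otherwise it is
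the standard module of $Q \otimes \QQ_p \cong M_2(\QQ_p)$.  Then $A$ is
ordinary, and $G_K$ acts on~$T$ by a scalar character whose square
is~$\delta$.  So the division field is contained in the perfect closure
of $K'K_\infty$, for some finite separable extension $K'/K$.  Passing to
the perfect closure does not change the rank, since $p^j = V^jF^j$.

Finally, $Q$ acts on the rational character group of the toric part of
any semistable reduction of~$A$.  This space has dimension at most~$2$,
so it is zero.  Hence there is no toric place, and~(\ref{cor:artin})
applies.
\end{proof}

\begin{rmk}
Let $A/K$ be any ordinary abelian variety, and let $E_0/\FF_q$ be an
ordinary elliptic curve with unit root~$\alpha$.  Then $A \times E_0$
has no toric place.  So the conclusions of~(\ref{cor:artin}) hold
for~$A$, with no condition on its reduction, over the $\ZZ_p$-extension
cut out by~$\delta\cdot\alpha^{\deg}$.  Here $\alpha^{\deg}$ is the
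character of the constant field extension which sends the arithmetic
Frobenius to~$\alpha$.  This applies in particular to every
non-isotrivial elliptic curve.
\end{rmk}

\begin{rmk}
The term~$\tau$ in~(\ref{thm:main}) cannot be removed by improving
Theorem~\ref{thm:rank}.  The lower bound for $(\ker \iota)[\Phi]$ in
Section~\ref{sec:growth} holds for all $m$ and~$n$, and together
with~(\ref{lem:lengths}) and~(\ref{lem:size}) it shows that $Z$ has rank
exactly~$\tau$.  We do not know whether $A(K_\infty)$ always has finite
rank when $\tau>0$.
\end{rmk}

\section{Examples} \label{sec:exmp}

Let $p$ be odd, let $f \in \FF_q[x]$ be square-free of degree~$2g$ with
$g \geq 2$, and let $J/\FF_q(t)$ be the Jacobian of
$$
        y^2 = f(x)(x-t).
$$
The branch points of this curve are $t$, $\infty$ and the roots of~$f$.
At any place at most two of them come together, so the potential toric
rank is at most~$1$.  Thus $J$ has no toric place,
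and~(\ref{cor:artin}) applies whenever $J$ is ordinary.

For instance, take $q=3$ and $f = x^4-1$, so that the curve is
$$
        y^2 = x^5 - tx^4 - x + t.
$$
Its Cartier-Manin matrix is
$$
        \begin{pmatrix} 0 & -1 \\ 1 & -t \end{pmatrix},
$$
which has determinant~$1$.  So $J$ is ordinary, and it has good ordinary
reduction at all finite places with $t^4 \neq 1$.  At $t=a$ with $a^4 =
1$, the fiber has one node.  Its normalization is $y^2 = x^3 + ax^2 +
a^2x + a^3$, which has Hasse invariant $a \neq 0$, so these places are
ordinary too.  At $t = \infty$, after adjoining~$\sqrt{-t}$, the curve
becomes $y^2 = (x^4-1)(1-x/t)$.  The normalization of its reduction is
the supersingular curve $y^2 = x^4-1$.

By~(\ref{prop:places}), the determinant tower of~$J$ is a
$\ZZ_3$-extension of~$\FF_3(t)$ which is ramified exactly at~$\infty$, a
place where $J$ has neither good nor ordinary reduction.  The group
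$J(K_\infty)$ is finitely generated modulo torsion, and only finitely
many of the values $L(J,\chi,1)$ vanish.

In dimension one, consider the elliptic curve
$$
        y^2 = x^3 - x^2 + t
$$
over~$\FF_3(t)$, which has $j$-invariant~$1/t$.  Its only toric place is
$t=0$, where the tangents at the node are given by $y^2 = -x^2$.  The
reduction there is nonsplit, so $\tau = 0$ and~(\ref{thm:fg}) applies.
Over~$\FF_9(t)$ the same curve has $\tau = 1$, and
Theorem~\ref{thm:main} gives only the bound $p^n + O(1)$ for its rank
over the $n$-th layer.

\end{document}
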